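\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{\bf Maximal tori for infinitely many rotators:\\
a direct estimate of the formal solution}
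\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Corsi, Gentile and Procesi on
maximal invariant tori of finite energy for infinitely many weakly coupled rotators.
We grade the interaction by the size of its Fourier modes, and solve the invariance
equation by a formal series of trigonometric polynomials. An exact identity expresses the
terms of degree between $N$ and $2N$ through those of degree less than $N$, with two
divisions by small divisors. Convergence under the Bryuno condition follows by induction
on one inequality. The smallness condition is explicit, and the excluded frequencies have
measure $O(\sqrt{|\e|})$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

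According to the KAM theorem, most invariant tori of a non-degenerate integrable system
are only deformed by a small analytic perturbation. The admissible size of the perturbation
shrinks as the dimension grows, so a result for infinitely many degrees of freedom needs
some further structure. The simplest model in which to look for it is a system of coupled
rotators,
\begin{equation}\label{ham}
\mathcal H(\theta,I)=\frac12\sum_{j\in\ZZ}I_j^2+\e f(\theta).
\end{equation}
One can let the frequencies grow very fast, as Chierchia and Perfetti did \cite{CP}.
One can instead penalize the Fourier modes which involve distant sites, as in the work of
P\"oschel on lattices \cite{Po} and of Bourgain on the NLS equation \cite{Bo}.

Corsi, Gentile and Procesi \cite{CGP} took the second route. They proved that, if the
Fourier coefficients of $f$ decay exponentially in $|\nu|_\star=\sum_j h_j|\nu_j|$, with
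$h_j$ growing at least like $(\log|j|)^\sigma$ for some $\sigma>2$, then maximal tori of
finite energy exist for a set of frequencies of asymptotically full measure. Their proof
follows Eliasson \cite{El} and Gallavotti \cite{Ga}. It expands the Lindstedt series in
trees, assigns scales to the lines, counts the non-resonant lines, establishes two
cancellations among resonant clusters, and renormalizes the nested clusters.
Under other hypotheses, full-dimensional tori have been constructed by KAM iterations,
for instance by Tong and Li \cite{TL1,TL2} and by Dolgopyat, Fayad and Paradela
\cite{DFP}.\footnote{The non-resonance condition of ref.~\cite{CGP} is also used in the
recent preprint \cite{Lat}, whose full text was not available to us.}
In finite dimension, Alazard and Shao \cite{AS} have replaced the iteration with a fixed
point argument based on paradifferential calculus.

Our purpose is to prove the theorem of ref.~\cite{CGP} by elementary means. There are
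three steps.
\begin{enumerate}
\item We multiply the mode $\nu$ of $f$ by $z^{\lceil|\nu|_\star\rceil}$, and solve the
invariance equation by a formal series $u=\sum_k z^ku_k$. Each $u_k$ is a trigonometric
polynomial of degree at most $k$, which involves finitely many rotators.
\item Since $u$ is an exact solution, the linearized operator at $u$ factorizes exactly
into two first order operators.
\item Modulo $z^{2N}$, the tail $\sum_{k\ge N}z^ku_k$ solves a linear equation, so the
factorization bounds it at the cost of the square of one small divisor. Reducing
$\log|z|$ by $t$ gains a factor $e^{-tN}$, which pays this cost. The sum of the reductions
over $N=1,2,4,\dots$ is a Bryuno series.
\end{enumerate}
No trees or resonances have to be analysed. In contrast with a KAM iteration, there are
no changes of variables and no approximate inverses, and no quadratic remainder is ever
estimated. The small divisor problem is confined to Lemma \ref{block}, which is a statement
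about finite sums. No result from the works we cite is needed in the proofs.

The ingredients have a long history. Formal solvability goes back to Poincar\'e, and so
does the practice of treating high harmonics as terms of high order; see Giorgilli and
Locatelli \cite{GL} for its use in Kolmogorov's theorem. The factorization is that of KAM
theory in configuration space, due to Moser and to Salamon and Zehnder \cite{SZ,LM}.
Doubling the degree while shrinking the radius is Bryuno's method \cite{Br}, of which
Bernard \cite{Be} gave a short account for the Siegel problem. The closest works we know
are those of Calleja, Celletti and de la Llave \cite{CCL}, who double the number of known
Lindstedt coefficients by a Newton step, and of Bustamante and de la Llave \cite{BL}, who
run such a Newton method on shrinking discs to get Gevrey bounds for weakly dissipative
maps with trigonometric polynomial nonlinearity. What we add is the observation that, with
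the grading of step 1, the doubling becomes a closed a priori estimate on the exact formal
solution. It is free of error terms and of the dimension, and it gives convergence for
every analytic $f$ and every Bryuno vector.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting and main result}\label{setting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in the spaces of refs.~\cite{MP,CGP}. For $j\in\ZZ$ we write
$\jap{j}=\max\{1,|j|\}$, and $\ZZ^\ZZ_f$ is the set of finitely supported integer
sequences.

\begin{defi}
Let $h_j=h_{-j}>0$ be non-decreasing in $|j|$ and tend to infinity. For
$\nu\in\ZZ^\ZZ_f$ and $R>0$, put
\[
|\nu|_\star:=\sum_{j\in\ZZ}h_j|\nu_j|,\qquad
\NN(R):=\#\{\nu\in\ZZ^\ZZ_f:|\nu|_\star\le R\}<\infty .
\]
For $s>0$ and a real Banach space $X$, let $\HH^s_\star(\TT^\ZZ,X)$ consist of the
$X$-valued functions $g(\f)=\sum_{\nu\in\ZZ^\ZZ_f}g_\nu e^{\ii\nu\cdot\f}$, with $g_\nu$ in
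the complexification of $X$, for which
\[
\|g\|_{s,\star,X}:=\sum_{\nu}|g_\nu|_X\,e^{s|\nu|_\star}<\infty .
\]
\end{defi}

\begin{rmk}\label{normal}
These spaces do not change if $(h_j,s)$ is replaced with $(h_j/h_0,h_0s)$. We therefore
assume throughout that $h_0=1$, so that $\|\nu\|_1\le|\nu|_\star$. The torus
$\TT^\ZZ=(\RR/2\pi\ZZ)^\ZZ$ carries the sup-distance, for which the $n$-th differential of
$e^{\ii\nu\cdot\f}$ has norm at most $|\nu|_\star^n$. Hence the elements of
$\HH^s_\star(\TT^\ZZ,X)$ are smooth, and can be differentiated term by term.
\end{rmk}

Fix $q>1/2$. The actions lie in the space $\ell^{q,\infty}\subset\ell^2$ of real sequences
with finite norm $\sup_j\jap{j}^q|I_j|$, and the equations of motion of \eqref{ham} are
\begin{equation}\label{motion}
\dot\theta=I,\qquad \dot I=-\e\,\partial_\theta f(\theta).
\end{equation}
An \emph{invariant torus} with frequency vector $\omega\in\ell^{q,\infty}$ is a $C^1$ map
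$\f\mapsto(\f+u(\f),\mathcal I(\f))$, from $\TT^\ZZ$ to $\TT^\ZZ\times\ell^{q,\infty}$,
which sends each line $t\mapsto\f+\omega t$ to a solution of \eqref{motion}. Let
$D=\omega\cdot\partial_\f$ be the operator which multiplies the mode $\nu$ by
$\ii\,\omega\cdot\nu$. We shall take $\mathcal I=\omega+Du$, where $u$ solves
\begin{equation}\label{inv}
D^2u+\e\,\partial_\theta f(\f+u)=0 .
\end{equation}

\begin{defi}
A closed ball $\UU\subset\ell^{q,\infty}$ of radius $\rho$, with any centre, is a product
of intervals of lengths $2\rho\jap{j}^{-q}$. We denote by $\meas$ the product of the
normalized Lebesgue measures on these intervals.
\end{defi}

\begin{theo}\label{main}
Assume that, for some $c>0$ and $\sigma>2$,
\begin{equation}\label{growth}
h_j\ge c\,(\log(1+\jap{j}))^\sigma\qquad\forall j\in\ZZ .
\end{equation}
For every $s>0$ there is $C=C(c,\sigma,q,s)$ with the following property. For every
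$f\in\HH^{2s}_\star(\TT^\ZZ,\RR)$, every $\e\in\RR$ and every ball
$\UU\subset\ell^{q,\infty}$ of radius $\rho$, there is a measurable set
$\Omega_\e\subset\UU$ with
\begin{equation}\label{measure}
\meas(\UU\setminus\Omega_\e)\le\frac{C}{\rho}\sqrt{|\e|\,\|f\|_{2s,\star,\RR}}\;,
\end{equation}
such that each $\omega\in\Omega_\e$ is the frequency vector of an invariant torus of
\eqref{ham} with
$u\in\HH^s_\star(\TT^\ZZ,\ell^{q,\infty})\subset\HH^s_\star(\TT^\ZZ,\ell^\infty)$.
\end{theo}

\begin{rmk}
Condition \eqref{growth} is equivalent to
$\limsup_{j\to\infty}(\log(1+\jap{j}))^\sigma/h_j<\infty$, and the right hand side of
\eqref{measure} tends to zero with $\e$. So Theorem \ref{main} contains the main theorem of
ref.~\cite{CGP}. No threshold on $\e$ has to be stated, because \eqref{measure} is void for
large $\e$.
\end{rmk}

The proof is divided into three propositions. To state them we need two definitions.

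\begin{defi}
For $\omega\in\RR^\ZZ$ and $m\ge1$, put
\[
\beta_\omega(m):=\min\{|\omega\cdot\nu| : 0<|\nu|_\star\le2^m\}.
\]
We call $\omega$ \emph{non-resonant} if $\beta_\omega(m)>0$ for all $m$, and a
\emph{$\star$-Bryuno vector} if moreover $\sum_m2^{-m}\log(1/\beta_\omega(m))<\infty$.
\end{defi}

\begin{defi}\label{degree}
Let $g$ be a trigonometric polynomial whose values are scalars, or vectors or matrices
with indices in $\ZZ$. We say that $g$ has \emph{degree at most $k$} if its modes satisfy
$|\nu|_\star\le k$, and every index $j$ of a non-zero entry satisfies $h_j\le k$. We denote
by $|g|$ the sum of the moduli of all the entries of all its Fourier coefficients.
\end{defi}

From now on $s>0$ and $f\in\HH^{2s}_\star(\TT^\ZZ,\RR)$ are fixed,
$\log^+x=\log\max\{1,x\}$, and
\begin{equation}\label{const}
\delta:=\frac{\min\{1,s\}}5,\qquad
\eta:=\frac{e^s}{\delta}\sqrt{|\e|\,\|f\|_{2s,\star,\RR}}\;.
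\end{equation}
The central result, proved in Sections \ref{recursive} to \ref{conv}, does not use
\eqref{growth}.

\begin{prop}\label{exist}
Let $\omega\in\RR^\ZZ$ be non-resonant, and assume that
\begin{equation}\label{small}
\sum_{m\ge1}\frac1{2^m}\log^+\frac{2^m\eta}{\beta_\omega(m)}\le\frac\delta4 .
\end{equation}
Then \eqref{inv} has a solution $u=\sum_{k\ge1}u_k\in\HH^s_\star(\TT^\ZZ,\ell^1)$, where
$u_k$ is a real trigonometric polynomial of degree at most $k$ and
\begin{equation}\label{bound}
\sum_{k\ge1}k\,e^{(s+\delta)k}|u_k|\le\delta .
\end{equation}
\end{prop}

By dominated convergence, every $\star$-Bryuno vector satisfies \eqref{small} when $\e$ is
small enough. The other two propositions concern the decay of the actions and the measure
of the frequencies, and are proved in Section \ref{star}.

\begin{prop}\label{energy}
In Proposition \ref{exist}, assume also that $\omega\in\ell^{q,\infty}$ and that
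$\log\jap{j}=o(h_j)$ as $j\to\infty$. Then $u,Du\in\HH^s_\star(\TT^\ZZ,\ell^{q,\infty})$,
and $\f\mapsto(\f+u(\f),\omega+Du(\f))$ is an invariant torus.
\end{prop}

\begin{prop}\label{count}
Write $\NN_m:=\NN(2^m)$. For $\gamma>0$, the set
\[
\DD_\gamma:=\bigl\{\omega\in\RR^\ZZ:\ \beta_\omega(m)\ge\gamma\,2^{-m}\NN_m^{-q-1}
\quad\forall m\ge1\bigr\}
\]
satisfies $\meas(\UU\setminus\DD_\gamma)\le\gamma/\rho$ for every ball $\UU$ of radius
$\rho$. Moreover, \eqref{growth} implies
\begin{equation}\label{entropy}
\sum_{m\ge1}2^{-m}\log\NN_m<\infty .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
If $\eta=0$, take $u=0$ and $\Omega_\e=\UU$. Let $\eta>0$. By \eqref{entropy} and dominated
convergence, there is $\kappa>0$ such that
\[
\sum_{m\ge1}2^{-m}\log^+\bigl(\kappa\,4^m\NN_m^{q+1}\bigr)\le\frac\delta4 .
\]
By the explicit bound \eqref{logN} below, $\kappa$ can be chosen to depend only on
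$c,\sigma,q,s$. Put $\Omega_\e:=\UU\cap\DD_{\eta/\kappa}$. Every $\omega\in\Omega_\e$
satisfies \eqref{small}, so Propositions \ref{exist} and \ref{energy} provide the torus.
Proposition \ref{count} gives $\meas(\UU\setminus\Omega_\e)\le\eta/(\kappa\rho)$, which is
\eqref{measure} with $C=e^s/(\kappa\delta)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks and further questions}\label{remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nothing in this section is used in the proofs.

Theorem \ref{main} remains true, with $C$ depending on the weights, if \eqref{growth} is
replaced with \eqref{entropy}. Indeed, \eqref{entropy} gives $\log\NN(R)=o(R)$. Since
$\jap{j}\le\NN(h_j)$, the hypothesis of Proposition \ref{energy} on the weights follows.

No argument based on the Bryuno condition can go beyond \eqref{entropy}. If $\omega$ is
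bounded, the $\NN_m$ numbers $\omega\cdot\nu$ with $|\nu|_\star\le2^m$ lie in an interval of
length $2^{m+1}\|\omega\|_\infty$. By the pigeonhole principle,
\[
\beta_\omega(m+1)\le\frac{2^{m+1}\|\omega\|_\infty}{\NN_m-1}.
\]
Thus, when \eqref{entropy} fails, there is no bounded $\star$-Bryuno vector at all. This
happens if $h_j=O((\log j)^2)$. To see it, take $R=2^m$ large and
$n=\lfloor R/h_{R^2}\rfloor$. Counting the sums of $n$ distinct unit vectors with indices
in $[1,R^2]$ gives $\NN_m\ge\binom{R^2}{n}\ge R^n$, so that $2^{-m}\log\NN_m$ is at least a
constant times $1/m$. Whether most tori persist for $\sigma\le2$ is a question on which
the present method gives no information.

We have considered only interactions which depend on the angles, as in ref.~\cite{CGP}.
For $f=f(\theta,I)$, the natural substitute for Lemma \ref{factor} is the automatic
reducibility used in refs.~\cite{CCL,BL}. We have not carried out this extension.

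%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the growth of the weights}\label{star}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rate at which $h_j$ diverges enters only in the two proofs of this section.

\begin{proof}[Proof of Proposition \ref{energy}]
By hypothesis there is a constant $K$ such that $\jap{j}^q\le Ke^{\delta h_j}$ for all $j$.
In $u_k$ only entries with $h_j\le k$ occur, and only modes with $|\nu|_\star\le k$, for
which $|\omega\cdot\nu|\le k\|\omega\|_\infty$. So \eqref{bound} gives
\[
\|u\|_{s,\star,\ell^{q,\infty}}\le K\delta,\qquad
\|Du\|_{s,\star,\ell^{q,\infty}}\le K\delta\,\|\omega\|_\infty .
\]
By Remark \ref{normal}, $u$ and $\mathcal I=\omega+Du$ are smooth maps into
$\ell^{q,\infty}$. Along the line $t\mapsto\f+\omega t$, the time derivative of $\f+u$ is
$\mathcal I$ and that of $\mathcal I$ is $D^2u$. Hence \eqref{inv} implies \eqref{motion}.
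\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Let $0<|\nu|_\star\le2^m$, and choose $j$ with $\nu_j\ne0$. Every unit vector with index
$|i|\le|j|$ has $\star$-norm at most $2^m$, so $\jap{j}\le\NN_m$. When the other
coordinates are fixed, the inequality $|\omega\cdot\nu|<b$ confines $\omega_j$ to an
interval of length at most $2b$. By Fubini's theorem, it defines a subset of $\UU$ of
measure at most $b\,\NN_m^q/\rho$. Take $b=\gamma2^{-m}\NN_m^{-q-1}$, sum over the fewer
than $\NN_m$ choices of $\nu$, and then over $m$. The result is
$\meas(\UU\setminus\DD_\gamma)\le\gamma/\rho$.

Now assume \eqref{growth}. For $R\ge2$ and $t>0$,
\[
\NN(R)\le e^{tR}\sum_{\nu\in\ZZ^\ZZ_f}e^{-t|\nu|_\star}
=e^{tR}\prod_{j\in\ZZ}\Bigl(1+\frac2{e^{th_j}-1}\Bigr).
\]
Choose $t=2c^{-1}(\log\sqrt R)^{1-\sigma}$. If $|j|>\sqrt R$, then $th_j\ge2\log(1+|j|)$,
so $e^{th_j}-1\ge j^2$. For the other indices, of which there are at most $3\sqrt R$, we
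use $e^{th_j}-1\ge t$. Therefore
\begin{equation}\label{logN}
\log\NN(R)\le tR+\frac{6\sqrt R}{t}+\sum_{j\ne0}\frac2{j^2}
\le C_1(c,\sigma)\frac{R}{(\log R)^{\sigma-1}} .
\end{equation}
Thus $2^{-m}\log\NN_m=O(m^{1-\sigma})$, which is summable because $\sigma>2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The graded equation}\label{recursive}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Proposition \ref{exist}. Fix a non-resonant $\omega$. This section and
the next one are purely algebraic.

By a \emph{series} we mean a formal power series $g=\sum_{k\ge0}z^kg_k$ in which $g_k$ is a
trigonometric polynomial of degree at most $k$, in the sense of Definition \ref{degree}.
Series are stable under sums, products, transposition, and the derivations $D$ and
$\partial_j=\partial/\partial\f_j$. Each coefficient in such an operation is a finite sum.
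Since all $h_j$ are positive, vector and matrix series are $O(z)$. In particular, if $w$ is
a vector series, $A$ a matrix series and $\id$ the identity matrix, then
$e^{\ii\nu\cdot w}$ and $(\id+A)^{-1}-\id$ are series. So is the Jacobian matrix
$\partial w$, with entries $(\partial w)_{ij}=\partial_jw_i$.

We write $\avg{g}$ for the average of a series, obtained by keeping only the mode $\nu=0$.
Derivatives have zero average, so we can integrate by parts. If $Q$ is a product of three
derivations chosen among $D$ and the $\partial_j$, then
$\avg{w\cdot Qw}=-\avg{Qw\cdot w}$, and so $\avg{w\cdot Qw}=0$. Hence, for every vector
series $w$,
\begin{equation}\label{odd}
\avg{(\id+\partial w)^TD^2w}=0,\qquad \avg{(\id+\partial w)^TD\,\partial w}=0 .
\end{equation}
Indeed, the entries of these two averages are $-\avg{w\cdot\partial_iD^2w}$ and
$-\avg{w\cdot\partial_iD\partial_jw}$.

For a vector series $w$, define the scalar series $\Phi(w)$ and the vector series $F(w)$ by
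\begin{equation}\label{F}
\Phi(w):=\e\sum_{\nu\ne0}z^{\lceil|\nu|_\star\rceil}f_\nu\,e^{\ii\nu\cdot(\f+w)},\qquad
F(w):=\e\sum_{\nu\ne0}\ii\nu\,z^{\lceil|\nu|_\star\rceil}f_\nu\,e^{\ii\nu\cdot(\f+w)} .
\end{equation}
Finitely many $\nu$ contribute to each power of $z$. Formally, $F(w)$ reduces to
$\e\,\partial_\theta f(\f+w)$ at $z=1$.

\begin{lemma}\label{formal}
There is a vector series $u=\sum_{k\ge1}z^ku_k$, with each $u_k$ real-valued, such that
\begin{equation}\label{graded}
D^2u+F(u)=0,\qquad\avg{u}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $z^k$ in $F(u)$ depends only on $u_1,\dots,u_{k-1}$, and is real if they
are. The operator $D^2$ is invertible on the real polynomials of degree at most $k$ with
zero average. So we can solve recursively
\[
D^2u+F(u)=\lambda,\qquad\lambda:=\avg{F(u)},\qquad\avg u=0 .
\]
Multiply the first equation by $(\id+\partial u)^T$ and take the average. The right hand
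side gives $\lambda$. On the left, the first term gives zero by \eqref{odd}. So does the
second, because $(\id+\partial u)^TF(u)$ is the $\f$-gradient of $\Phi(u)$. Hence
$\lambda=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetries and factorization}\label{symm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $u$ be the series of Lemma \ref{formal}, and put
\[
M:=\id+\partial u,\qquad
V:=-\e\sum_{\nu\ne0}\nu\nu^T z^{\lceil|\nu|_\star\rceil}f_\nu\,e^{\ii\nu\cdot(\f+u)} .
\]
The symmetric matrix series $V$ is the derivative of $F$ at $u$. The following is the
identity of refs.~\cite{SZ,LM}. It has no error term here, because $u$ solves
\eqref{graded} exactly.

\begin{lemma}\label{factor}
For every vector series $v$,
\begin{equation}\label{LM}
M^T(D^2v+Vv)=D\bigl(M^TM\,D(M^{-1}v)\bigr).
\end{equation}
\end{lemma}

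\begin{proof}
Differentiating \eqref{graded} with respect to $\f$ gives $D^2M+VM=0$. So the matrix series
$W:=M^TDM-(DM)^TM$ satisfies
\[
DW=-M^TVM+(VM)^TM=0 .
\]
Since $\omega$ is non-resonant, $W=\avg W$, and $\avg W=0$ by \eqref{odd}.\footnote{The
identity $W=0$ says that the formal torus is isotropic. That the tori of ref.~\cite{CGP}
are Lagrangian was proved by Corsi and Procesi \cite{CoP}.}
Therefore $D(M^TM)=2M^TDM$. Writing $v=Mw$ and using $D^2M+VM=0$ again, we get
\[
M^T(D^2v+Vv)=M^TM\,D^2w+2M^T(DM)\,Dw=D(M^TM\,Dw).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Doubling and convergence}\label{conv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The norm $|\cdot|$ of Definition \ref{degree} is submultiplicative and invariant under
transposition. Since $\|\nu\|_1\le|\nu|_\star$, we also have $|\partial u_k|\le k|u_k|$.
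We measure the dyadic blocks of $u$ by
\[
a_m(r):=\sum_{2^{m-1}\le k<2^m}k\,e^{rk}|u_k|,\qquad m\ge1 .
\]

\begin{lemma}\label{block}
Let $m\ge1$ and $0\le r\le s+2\delta$. If $\sum_{n<m}a_n(r)\le\delta$, then
\[
a_m(r)\le\frac{\delta}{2^m}\Bigl(\frac{2^m\eta}{\beta_\omega(m)}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Put $N:=2^{m-1}$ and $\beta:=\beta_\omega(m)$. Write $\equiv$ for equality modulo $z^{2N}$,
and for a series $g$ put
\[
\|g\|:=\sum_{k<2N}e^{rk}|g_k| .
\]
This seminorm is submultiplicative, and depends only on $g$ modulo $z^{2N}$. Set
\[
p:=\sum_{k<N}z^ku_k,\qquad v:=u-p=O(z^N),\qquad P:=\id+\partial p .
\]
By hypothesis, $\|p\|\le\delta$ and $\|\partial p\|\le\delta\le1/5$.

\smallskip
\emph{The equation for $v$.} Since $e^{-\ii\nu\cdot v}\equiv1-\ii\nu\cdot v$, we have
$F(p)\equiv F(u)-Vv$. Together with \eqref{graded}, this gives
$D^2v+Vv\equiv-D^2p-F(p)$. The left hand side is $O(z^N)$, while $D^2p$ contains only
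powers $z^k$ with $k<N$. Hence $D^2v+Vv\equiv-G$, where $G$ is obtained from $F(p)$ by
deleting those powers. Insert this into \eqref{LM}. As $v$, $G$ and $M-P$ are all $O(z^N)$,
we may replace $M$ with $P$, and we obtain
\begin{equation}\label{key}
D\bigl(P^TP\,D(P^{-1}v)\bigr)\equiv-P^TG .
\end{equation}

\emph{The two divisions.} Let $\Pi g:=g-\avg g$. Then $\|\Pi g\|\le\|g\|$. Also
$\|\Pi g\|\le\beta^{-1}\|Dg\|$, because the seminorm involves only modes with
$|\nu|_\star\le2^m$. If $y$ is a vector series with $\avg y=0$ and $A$ is a matrix series,
then $y=\Pi((\id+A)y)-\Pi(Ay)$. It follows that
\begin{equation}\label{divide}
\|y\|\le\frac2\beta\,\bigl\|D\bigl((\id+A)y\bigr)\bigr\|
\qquad\text{if }\ \avg y=0\ \text{ and }\ \|A\|\le\frac12 .
\end{equation}
From $\|\partial p\|\le1/5$ we get $\|P^{-1}-\id\|\le1/4$ and $\|P^TP-\id\|\le11/25$. Both
$v$ and $D(P^{-1}v)$ have zero average. Applying \eqref{divide} to each of them, and then
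\eqref{key}, we find
\begin{equation}\label{vbound}
\|v\|\le\frac2\beta\,\|D(P^{-1}v)\|\le\frac4{\beta^2}\,\|P^TG\|
\le\frac5{\beta^2}\,\|F(p)\| .
\end{equation}

\emph{The nonlinearity.} We have
$\|e^{\ii\nu\cdot p}\|\le e^{\|\nu\cdot p\|}\le e^{\delta|\nu|_\star}$, and
$r+\delta\le2s-2\delta$ because $5\delta\le s$. Since $xe^{-2\delta x}\le1/(5\delta)$ for
$x\ge0$, the definitions \eqref{F} and \eqref{const} give
\begin{equation}\label{Fbound}
\|F(p)\|\le|\e|\sum_{\nu}|f_\nu|\,|\nu|_\star\,e^{r(|\nu|_\star+1)+\delta|\nu|_\star}
\le\frac{|\e|\,e^{2s}}{5\delta}\,\|f\|_{2s,\star,\RR}=\frac{\delta\eta^2}5 .
\end{equation}
By \eqref{vbound} and \eqref{Fbound}, $a_m(r)\le2^m\|v\|\le2^m\delta\eta^2/\beta^2$, as
claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Define
\[
r_0:=s+2\delta,\qquad
r_m:=r_{m-1}-\frac4{2^m}\log^+\frac{2^m\eta}{\beta_\omega(m)} .
\]
This sequence is non-increasing, and $r_m\ge s+\delta$ by \eqref{small}. We claim that
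\begin{equation}\label{claim}
a_m(r_m)\le2^{-m}\delta\qquad\forall m\ge1 .
\end{equation}
Suppose that this holds for all indices less than $m$, which is no assumption if $m=1$.
Then $\sum_{n<m}a_n(r_{m-1})\le\sum_{n<m}a_n(r_n)\le\delta$, so Lemma \ref{block} applies
with $r=r_{m-1}$. Since $a_m$ involves only $k\ge2^{m-1}$,
\[
a_m(r_m)\le e^{-2^{m-1}(r_{m-1}-r_m)}a_m(r_{m-1})
=\max\Bigl\{1,\frac{2^m\eta}{\beta_\omega(m)}\Bigr\}^{-2}a_m(r_{m-1})\le2^{-m}\delta .
\]
This proves \eqref{claim}. Summing over $m$ gives \eqref{bound}, and in particular
$\sum_ku_k$ converges in $\HH^s_\star(\TT^\ZZ,\ell^1)$.

Finally, by \eqref{bound}, the computation \eqref{Fbound} is valid with $u$ in place of $p$
and with the full norm $\sum_{k\ge0}e^{sk}|g_k|$ in place of $\|g\|$. Thus the expansion of
$F(u)$, over $\nu$ and over the terms of the exponentials, converges absolutely in that
norm. By \eqref{graded}, $\sum_ke^{sk}|D^2u_k|$ is finite too. We may therefore set $z=1$
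in \eqref{graded} and rearrange the sums, which gives \eqref{inv}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{rmk}
The convergence of the Lindstedt series is a by-product. Let $\omega$ be a $\star$-Bryuno
vector, and let $\e_1>0$ be a value of $\e$ for which \eqref{small} holds. Each $u_k$ is a
polynomial in $\e$ which vanishes at $\e=0$, and the proof of \eqref{bound} applies to all
complex $\e$ with $|\e|\le\e_1$. So $\sum_ku_k$ converges uniformly on this disc, in the
norm $\|\cdot\|_{s,\star,\ell^1}$, and is holomorphic in its interior. The Schwarz lemma
then gives $\|u\|_{s,\star,\ell^1}\le\delta|\e|/\e_1$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
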